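\documentclass{amsart}

\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red,urlcolor=black]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\repname}{}
\newtheorem*{repinner}{\repname}
\newenvironment{reptheorem}[1]{\renewcommand{\repname}{Theorem \ref{#1}}\begin{repinner}}{\end{repinner}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hyp}{\mathbb{H}^{n+1}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\calZ}{\mathcal{Z}}
\DeclareMathOperator{\mass}{mass}
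\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\CAT}{CAT}

\title{Sets of cusp types of arithmetic hyperbolic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For all but finitely many commensurability classes of cusped arithmetic hyperbolic manifolds of dimension at least four, we determine which sets of flat manifolds occur as the set of all cusp cross-sections of a manifold in the class. In particular, this covers every class of sufficiently large dimension. A set occurs if and only if it contains the torus and the holonomy representations of its members satisfy a joint integrality condition. For sets containing the torus the criterion holds in every class. As applications, we exhibit two flat manifolds which occur in the same commensurability class but never in the same member of it, and we show that this obstruction disappears for quasi-arithmetic manifolds. We also construct a hyperbolic $(n+1)$-manifold having every flat $n$-manifold as a cusp cross-section.
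\end{abstract}
\maketitle

\section{Introduction}
Long and Reid \cite{LR} and McReynolds \cite{McR} proved that every compact flat $n$-manifold $B$ is a cusp cross-section of some arithmetic hyperbolic $(n+1)$-manifold. McCoy and Sell \cite[Theorem~1.1]{MS24} identified the commensurability classes in which this happens. They showed that $B$ occurs in the class defined by a rational quadratic form $q$ of signature $(n+1,1)$ if and only if $q$ is equivalent to $f\oplus\langle1,-1\rangle$, where $f$ is a rational form preserved by a rational holonomy representation of $B$. This criterion has since been used to find, in all large dimensions, flat manifolds that occur in only one class and pairs that share no class \cite{MS25}, and it has been worked out for all flat manifolds of dimension at most six \cite{GMS}. These results realize one cusp at a time, and leave the other cusps of the manifold undetermined.

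In this paper we consider all the cusps at once. For a finite-volume hyperbolic manifold $M$, let $\calS(M)$ be the set of diffeomorphism types of its cusp cross-sections. We ask which sets arise as $\calS(M)$ when $M$ ranges over a commensurability class. Throughout, $n\geq3$, so that the classes of cusped arithmetic hyperbolic $(n+1)$-manifolds correspond to the rational forms of signature $(n+1,1)$ up to equivalence and positive scaling (see \cite[Section~4]{MS24}).

\begin{defn}\label{def:compatible}
A set $S$ of compact flat $n$-manifolds is \emph{compatible} with $q$ if there is an integral form $g$, rationally equivalent to $q$, with the following property. For each $B\in S$, the form $g$ is equivalent over $\Z$ to a sum $f_B\oplus h_B$, where $B$ has a holonomy representation with image in $O(f_B;\Z)$ and $h_B$ is an isotropic binary form.
\end{defn}

\newcommand{\thmmain}{Let $q$ be a rational quadratic form of signature $(n+1,1)$ and let $S$ be a non-empty set of compact flat $n$-manifolds. The following are equivalent:
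\begin{enumerate}[(i)]
\item some manifold $M$ in the commensurability class defined by $q$ has $\calS(M)\supseteq S$;
\item some manifold $M$ in this class has $\calS(M)=S\cup\{T^n\}$;
\item $S$ is compatible with $q$.
\end{enumerate}
If all members of $S$ are orientable, then the manifold in (ii) can be taken to be orientable.}
\begin{theorem}\label{thm:main}
\thmmain
\end{theorem}

A finite subgroup of $O(f;\Q)$ preserves an integral lattice. So for $S=\{B\}$, condition (iii) is the condition of McCoy and Sell, and the equivalence of (i) and (iii) is their theorem. Even in this case (ii) says more: every cusp not of type $B$ can be made a torus.

One might hope to remove the torus as well. This is sometimes possible, since there are arithmetic hyperbolic $4$-manifolds with no torus cusp \cite{FKS,CR}. Our second theorem shows that such examples are exceptional.

\newcommand{\thmtorus}{Among the commensurability classes of cusped arithmetic hyperbolic manifolds of all dimensions at least four, only finitely many contain a manifold without a torus cusp. In particular, every cusped arithmetic hyperbolic manifold of sufficiently large dimension has a torus cusp.}
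\begin{theorem}\label{thm:torus}
\thmtorus
\end{theorem}

This complements Stover's theorem that arithmetic manifolds of large dimension have more than one cusp \cite{Stover}. Together the two theorems above give the following classification.

\begin{cor}\label{cor:classification}
Suppose that the class defined by $q$ is not one of the finitely many exceptions in Theorem~\ref{thm:torus}, as is automatic for large $n$. Then a set $S$ of compact flat $n$-manifolds equals $\calS(M)$ for some $M$ in this class if and only if $T^n\in S$ and $S$ is compatible with $q$.
\end{cor}

We do not list the exceptional classes or compute a bound on their dimension, and within them we do not decide which sets omitting the torus occur.

Compatibility is strictly stronger than the condition of McCoy and Sell imposed on each member of $S$ separately.

\newcommand{\thmexample}{There are orientable flat $11$-manifolds $B_1,B_2$ and a commensurability class of arithmetic hyperbolic $12$-manifolds in which both occur as cusp cross-sections, although no manifold in the class has both as cusp cross-sections.}
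\begin{theorem}\label{thm:example}
\thmexample
\end{theorem}

The obstruction of McCoy and Sell applies to quasi-arithmetic manifolds too \cite[Theorem~1.2]{MS24}. In that setting it turns out to be the only obstruction to occurring together, and for general hyperbolic manifolds there is none.

\newcommand{\thmglued}{Let $n\geq3$.
\begin{enumerate}[(i)]
\item If each member of a set $S$ of flat $n$-manifolds occurs in the arithmetic commensurability class defined by $q$, then there is a quasi-arithmetic manifold $M$ associated to $q$ with $\calS(M)\supseteq S$.
\item There is a connected finite-volume hyperbolic $(n+1)$-manifold having every compact flat $n$-manifold as a cusp cross-section.
\end{enumerate}}
\begin{theorem}\label{thm:glued}
\thmglued
\end{theorem}

In particular, the non-arithmetic cusp pairs of \cite{MS24,MS25} do occur together in a hyperbolic manifold.

The difficulty in Theorem~\ref{thm:main} is that separability controls only finitely many chosen cusps, while each passage to a cover creates new ones. We cone off all the cusps with the negatively curved metrics of Mosher and Sageev \cite{MoS} and Fujiwara and Manning \cite{FM}, killing the whole fundamental group of each cusp that we wish to keep. The Dehn filling theorems for virtually special groups \cite{Wise} kill only sufficiently deep subgroups, which here consist of translations. We therefore cubulate the quotient directly, using hyperplanes that avoid the kept cusps for congruence reasons, and apply Agol's theorem \cite{Agol}. Theorem~\ref{thm:torus} rests on the principle that most lattices in a large genus have few automorphisms. This is due to Biermann \cite{Biermann} for fixed rank and large determinant, and to Bannai \cite{Bannai} for unimodular lattices of large rank. We need a version that is uniform in the rank and the determinant, and like them we obtain it by comparing masses.

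\subsection*{Organization}
Section~\ref{s:general} collects what we need about lattices, flat manifolds and cusps. Theorem~\ref{thm:main} is proved in Section~\ref{s:covers} and Theorem~\ref{thm:torus} in Section~\ref{s:mass}. Section~\ref{s:applications} contains the proofs of Theorems~\ref{thm:example} and~\ref{thm:glued}.

\section{Generalities on lattices and cusps}\label{s:general}

\subsection{Lattices}
A \emph{lattice} $L$ is a free $\Z$-module of finite rank with a non-degenerate rational symmetric bilinear form $x\cdot y$. We write $q(x)=x\cdot x$, and $\oplus$ denotes orthogonal sum. The lattice is \emph{integral} if it is contained in its dual $L^\#$. The completion $L_p=L\otimes\Z_p$ is an orthogonal sum of Jordan constituents. The constituent of \emph{scale} $p^\alpha$ is a unimodular lattice with its form multiplied by $p^\alpha$, and its rank is an invariant of $L$. We call $L$ \emph{square-free} if for every $p$ only the scales $1$ and $p$ occur. The following facts are classical, the first being due to Watson.

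\begin{lemma}\label{lem:lattices}
\begin{enumerate}[(a)]
\item For every lattice $L$ there is a square-free lattice $L'$ of full rank in $L\otimes\Q$ with $O(L)\leq O(L')$.
\item If $L$ is square-free and $e\in L$ is primitive and isotropic, then $L=K\oplus U$, where $e\in U$ and $U$ has Gram matrix $m\left(\begin{smallmatrix}0&1\\1&t\end{smallmatrix}\right)$ with $m,t\in\Z$.
\item An indefinite square-free lattice of rank at least five is the only class in its genus.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Replace $L$ by a multiple which is integral. Passing to $L+(p^{-1}L\cap pL^\#)$ changes each scale $p^\alpha$ with $\alpha\geq2$ to $p^{\alpha-2}$ and changes nothing else. The new lattice is preserved by $O(L)$, and we repeat.

(b) Write $e\cdot L=m\Z$. Since $e/m$ has order $m$ in $L^\#/L$, the integer $m$ is square-free. For $p\mid m$ we have $mL_p^\#\subseteq L_p$ and $e\cdot mL_p^\#=m\Z_p$. Hence there is $x\in L\cap mL^\#$ with $e\cdot x=m$. The span $U$ of $e$ and $x$ has the stated Gram matrix, and $L\cdot U\subseteq m\Z$. So the orthogonal projection of $L$ to $U\otimes\Q$ lies in $mU^\#=U$.

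(c) At each prime some constituent has rank at least three, so the local spinor norms include all units. The claim follows from Eichler's theorem \cite[\S\S102--104]{OM}.
\end{proof}

\subsection{Flat manifolds}
Let $\Pi$ be the fundamental group of a compact flat manifold $B$, acting on $\R^n$ with translation lattice $T$ and holonomy group $H$. As in \cite{MS24}, a \emph{holonomy representation} is any representation conjugate to the action of $H$ on $T\otimes\R$. The next lemma goes back to Epstein and Shub \cite{ES}.

\begin{lemma}\label{lem:expand}
For a suitable origin, $\Pi\leq H\ltimes\frac1{|H|}T$. Moreover, for every $d$ there is a finite-index subgroup of $\Pi$, isomorphic to $\Pi$, whose non-trivial elements move every point by more than $d$.
\end{lemma}
\begin{proof}
The translational parts define a cocycle $H\to\R^n/T$ whose class is killed by $|H|$. This gives the first claim. Consequently, conjugation by $x\mapsto mx$ carries $\Pi$ into itself when $m\equiv1\bmod|H|$. It multiplies the minimal displacement, which is positive, by $m$.
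\end{proof}

\subsection{Cusps}
Let $L$ be an integral lattice of signature $(n+1,1)$. We take $\Hyp$ to be one sheet of $\{q=-1\}$ in $L\otimes\R$, and write $O^+$ for the isometries preserving that sheet. Let $\calC$ be the set of primitive isotropic vectors of $L$ in the forward light cone, viewed as points of $\partial\Hyp$. These are the parabolic fixed points of any group $\Gamma$ commensurable with $O^+(L)$. The stabilizer $\Gamma_e$ fixes the vector $e$ and acts as a crystallographic group on the boundary of each horoball
\[
\calB_e(\delta)=\{x\in\Hyp\mid -x\cdot e\leq\delta\}.
\]
The horoballs $\calB_e(\frac12)$ are pairwise disjoint, since $1\leq-e\cdot e'\leq2(x\cdot e)(x\cdot e')$ for $e\neq e'$. A \emph{rational hyperplane} is one of the form $v^\perp$ with $v\in L$ and $q(v)>0$. Its stabilizer in $\Gamma$ acts on it with finite covolume. For $x\in v^\perp\cap\Hyp$ we have $|x\cdot e|\geq|v\cdot e|/\sqrt{q(v)}$, and so
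\begin{equation}\label{eq:miss}
v^\perp\cap\calB_e(\delta)=\emptyset\quad\text{if $v\cdot e\neq0$ and $\delta^2q(v)<1$.}
\end{equation}

\begin{prop}\label{prop:common}
Let $\Gamma\leq O^+(q;\R)$ be torsion-free and commensurable with $O^+(q;\Z)$. There is a square-free lattice $L\subset\Q^{n+2}$ preserved by all the cusp groups $\Gamma_e$. If $L=K\oplus U$ with $U$ binary and $e\in U\cap\calC$, then the action of $\Gamma_e$ on $(e^\perp\cap L)/\Z e\cong K$ gives a holonomy representation of the cusp cross-section at $e$.
\end{prop}
\begin{proof}
Let $\Gamma_0\leq O^+(q;\Z)$ be a normal subgroup of finite index in $\Gamma$. By Borel density it spans the algebra of rational matrices. By the Skolem--Noether theorem, every $\gamma\in\Gamma$ is therefore a real multiple of a rational matrix. If $\gamma$ fixes a non-zero rational vector, then $\gamma$ is itself rational. Thus all cusp groups lie in $\Gamma\cap O(q;\Q)$. This group contains $\Gamma_0$ with finite index, so it preserves a lattice, which by Lemma~\ref{lem:lattices}(a) we may take to be square-free. Finally, the translations of a horosphere at $e$ are identified with $e^\perp/\R e$, equivariantly for the action of $\Gamma_e$.
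\end{proof}

We will use the following form of separability twice.

\begin{lemma}\label{lem:combine}
Let $\Lambda$ have finite index in $O^+(L)$, and let $D_1,\dots,D_k$ be half-spaces with pairwise disjoint closures in $\Hyp\cup\partial\Hyp$. Suppose that $\Lambda_i\leq\Lambda$ is torsion-free and has a finite-sided fundamental polyhedron $P_i$ whose interior contains the closure of $\Hyp\setminus D_i$. Then $\Delta=\langle\Lambda_1,\dots,\Lambda_k\rangle$ is the free product of the $\Lambda_i$, has fundamental polyhedron $\bigcap P_i$, and is an intersection of finite-index subgroups of $\Lambda$.
\end{lemma}
\begin{proof}
The first two claims are Klein's combination theorem. They show that $\Delta$ is geometrically finite. Bergeron, Haglund and Wise \cite{BHW} proved that geometrically finite subgroups of arithmetic lattices of simplest type are separable.
\end{proof}

If $e\in\calC$ lies in the interior of the ideal boundary of $D_i$, then a torsion-free finite-index subgroup of $\Lambda_e$ satisfies this hypothesis once its minimal displacement on a fixed horosphere is large. Indeed, with $e=\infty$ in the upper half-space model, the complement of $D_i$ is a bounded half-ball, and we take for $P_i$ the vertical prism over a Dirichlet cell.

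\section{Covers with prescribed cusps}\label{s:covers}
The main work in Theorem~\ref{thm:main} is the following statement.

\begin{theorem}\label{thm:covers}
Let $L$ be an integral lattice of signature $(n+1,1)$ and let $\Lambda$ have finite index in $O^+(L)$. For $i=1,\dots,k$, let $e_i\in\calC$ and let $\Pi_i$ be a torsion-free finite-index subgroup of $\Lambda_{e_i}$, isomorphic to the fundamental group of the flat manifold $B_i$. Then $\Lambda$ has a torsion-free finite-index subgroup $\Gamma'$ with
\[
\calS(\Hyp/\Gamma')=\{B_1,\dots,B_k,T^n\}.
\]
\end{theorem}

By adding a translation group to the list, we may assume that one of the $B_i$ is the torus.

\subsection{Hyperplanes avoiding the chosen cusps}
\begin{lemma}\label{lem:hyperplanes}
After conjugating each pair $(e_i,\Pi_i)$ by an element of $\Lambda$, the $e_i$ are distinct and there exist a finite-index subgroup $\Lambda'\leq\Lambda$ containing every $\Pi_i$, a union $\calW$ of finitely many $\Lambda'$-orbits of rational hyperplanes, and $0<\delta<\frac16$, such that:
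\begin{enumerate}[(a)]
\item no $e_i$ lies in the ideal boundary of a member of $\calW$;
\item if $W\in\calW$ meets $\calB_e(\delta)$, where $e\in\calC$, then $e\in\partial W$;
\item every geodesic segment of length one which starts outside the interiors of the horoballs $\calB_e(\frac12)$ is crossed transversally by a member of $\calW$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $e_0\in\calC$ different from all the $e_i$, and a rational isotropic vector $e_0^*$ with $e_0\cdot e_0^*=-1$. Let $V_0$ be their orthogonal complement in $L\otimes\Q$. The rational isotropic lines other than $\Q e_0$ are spanned by the vectors
\[
e(x)=e_0^*+x+\tfrac12q(x)e_0,\qquad x\in V_0.
\]
The translations in $\Lambda_{e_0}$ act on the parameter $x$ by a lattice $T\subset V_0$. Let $x_i$ be the parameter of $e_i$. Choose an odd prime $p$ such that $x_i\in T\otimes\Z_{(p)}$ for all $i$, and such that $L$ and $\Z e_0+T+\Z e_0^*$ agree over $\Z_{(p)}$. Translating by elements of $T$, we can make the $x_i$ distinct elements of $pT\otimes\Z_{(p)}$. Then all the $e_i$ span the same line as $e_0^*$ in $L/pL$. Let $\Lambda'$ be the stabilizer of this line in $\Lambda$.

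Call a rational hyperplane \emph{good} if it equals $v^\perp$ for some $v\in L$ with $v\cdot e_1\not\equiv0\bmod p$. Good hyperplanes are permuted by $\Lambda'$ and satisfy (a). They are dense among all hyperplanes, since $v$ may be any vector of positive norm in $e_0+pL$. So each segment as in (c) is crossed transversally at an interior point by a good hyperplane. This is an open condition, and the space of these segments is compact modulo $\Lambda'$. Hence finitely many orbits of good hyperplanes suffice for (c). By \eqref{eq:miss}, (b) then holds for small $\delta$.
\end{proof}

From now on we write $\calB_e=\calB_e(\delta)$, and $E_e$ for its boundary with the induced Euclidean metric.

\begin{lemma}\label{lem:gamma}
There is a finite-index subgroup $\Gamma\leq\Lambda'$ such that, for each $i$, we have $\Gamma_{e_i}\cong\pi_1(B_i)$ and every non-trivial element of $\Gamma_{e_i}$ moves every point of $E_{e_i}$ by more than $8\pi$.
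\end{lemma}
\begin{proof}
Choose half-spaces $D_i$ with disjoint closures around the points $e_i$. By Lemma~\ref{lem:expand}, we may shrink the $\Pi_i$ so that they satisfy the displacement condition and the hypothesis of Lemma~\ref{lem:combine}. Let $\Delta$ be the group they generate. The free factor $\Pi_i$ is malnormal in $\Delta$ and has finite index in $\Delta_{e_i}$, so $\Delta_{e_i}=\Pi_i$. Choose representatives of the finitely many non-trivial cosets of each $\Pi_i$ in $\Lambda'_{e_i}$. By separability, some finite-index subgroup $\Gamma\leq\Lambda'$ contains $\Delta$ and none of these representatives. Then $\Gamma_{e_i}=\Pi_i$.
\end{proof}

The group $\Gamma$ may have torsion, and we know nothing yet about its other cusps.

\subsection{Coning off}
Call $e\in\calC$ \emph{kept} if it lies in the $\Gamma$-orbit of some $e_i$. Let $T_e$ be the translation subgroup of $\Gamma_e$, written additively. For a large integer $m$, set
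\[
N_e=\begin{cases}\Gamma_e&\text{if $e$ is kept,}\\2mT_e&\text{otherwise.}\end{cases}
\]
If $W\in\calW$ and $e\in\partial W$, then $e$ is not kept. Since $W$ is rational, the $T_e$-translates of $W\cap E_e$ form a discrete family of equally spaced parallel hyperplanes of $E_e$. There are finitely many $\Gamma$-orbits of points $e$ and of such pairs $(W,e)$. So we can fix $m$ such that
\begin{enumerate}[(N1)]
\item each non-trivial element of $N_e$ moves every point of $E_e$ by more than $8\pi$, and
\item for $W\in\calW$ and $e\in\partial W\cap\calC$, distinct $mT_e$-translates of $W\cap E_e$ are more than $4\pi$ apart.
\end{enumerate}
Let $N$ be the normal subgroup of $\Gamma$ generated by all the $N_e$, and let $G=\Gamma/N$.

Fix a smooth function $\varphi$ on $[0,2]$ which equals $\frac14\sinh r$ near $0$ and $\exp(r-2)$ near $2$, with $\varphi',\varphi''>0$ on $(0,2]$. Such a function exists because the average slope $\frac12$ lies strictly between the end slopes $\frac14$ and $1$. Let $C_e$ be the completion of $(0,2]\times E_e/N_e$ in the metric $dr^2+\varphi(r)^2g_{E_e}$. It is a cone with a single tip, and its metric matches the hyperbolic metric outside $\calB_e$ smoothly. This is the cone metric used in \cite{MoS,FM}.

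\begin{lemma}\label{lem:cone}
The group $N$ acts freely on $\Hyp$, and $N\cap\Gamma_e=N_e$ for every $e\in\calC$. The space $Y$ obtained from $\Hyp/N$ by replacing each cusp $\calB_e/N_e$ with $C_e$ is $\CAT(-\varepsilon)$ for some $\varepsilon>0$, and $G$ acts on it properly and cocompactly.
\end{lemma}
\begin{proof}
Away from the tip, the sectional curvatures of $C_e$ lie between $-\varphi''/\varphi$ and $-(\varphi'/\varphi)^2$, so they are at most some $-\varepsilon<0$. Near the tip, $C_e$ is the hyperbolic cone over $E_e/N_e$ with its lengths divided by four. By (N1), this link is a flat manifold with no closed geodesic of length at most $2\pi$. It is therefore $\CAT(1)$, and the cone over it is $\CAT(-1)$ \cite[II.4.16 and II.3.14]{BH}.

In the orbifold $\Hyp/\Gamma$, replace each cusp $\calB_e/\Gamma_e$ by the quotient of $C_e$ by the finite group $\Gamma_e/N_e$. The result is a compact orbispace of curvature at most $-\varepsilon$, whose fundamental group is $G$ by van Kampen's theorem. By the theorem of Gromov and Haefliger \cite[III.$\mathcal G$.2.15]{BH}, a complete non-positively curved orbispace is developable. Thus its local groups inject into $G$, and its universal cover is a $\CAT(-\varepsilon)$ space. The local groups are the point stabilizers of $\Gamma$ in $\Hyp$ and the groups $\Gamma_e/N_e$. This proves the first two claims, and identifies the universal cover with $Y$.
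\end{proof}

In particular $G$ is a hyperbolic group with boundary $\partial Y$. We write $Y^\circ$ for the manifold obtained from $Y$ by removing the tips.

\subsection{Walls}
We use the following two theorems.
\begin{itemize}
\item (Bergeron--Wise \cite[Theorem~1.4]{BW}) Let $G$ be a hyperbolic group. Suppose that for any two distinct points of $\partial G$ there is a quasiconvex codimension-one subgroup $G_0$ such that the two points lie in components of $\partial G\setminus\partial G_0$ which are in different $G_0$-orbits. Then $G$ acts properly and cocompactly on a $\CAT(0)$ cube complex.
\item (Agol \cite[Theorem~1.1]{Agol}) A hyperbolic group acting properly and cocompactly on a $\CAT(0)$ cube complex is virtually special. In particular it is virtually torsion-free.
\end{itemize}
A coned-off hyperplane need not separate $Y$. To repair this we join hyperplanes in pairs across the tips, as in Wise's cubical small cancellation theory \cite{Wise}.

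\begin{prop}\label{prop:vtf}
The group $G$ is virtually torsion-free.
\end{prop}
\begin{proof}
\emph{Construction of walls.} The $n$-manifold $\calZ^\circ=\big(\bigsqcup_{W\in\calW}W\big)/N$ immerses in $\Hyp/N$. By Lemma~\ref{lem:hyperplanes}(a) and (b), it misses the kept cusps and meets the other cusps vertically. So it gives a totally geodesic immersed hypersurface of $Y^\circ$, which we also call $\calZ^\circ$. Its ends in $C_e$ have the form $(0,2]\times T^{n-1}$, and there is one for each $N_e$-orbit of hyperplanes $W\in\calW$ with $e\in\partial W$. Each $mT_e$-orbit of such hyperplanes consists of exactly two $N_e$-orbits. Join the two corresponding ends by adding one common point, and map this point to the tip of $C_e$. Doing so for all ends gives a space $\calZ$ with a cocompact action of $G$ and an equivariant map $\calZ\to Y$.

\emph{Walls are convex.} Near an added point, the image of $\calZ$ is the cone over two parallel subtori of the link. By (N2), a geodesic of length less than $\pi$ in the link with endpoints on these tori is contained in one of them. Hence this subcone is convex, and $\calZ\to Y$ is everywhere a local isometric embedding. The components of $\calZ$ are complete. By \cite[II.4.14]{BH}, each one embeds isometrically as a closed convex subset $Z\subset Y$, which we call a \emph{wall}. The stabilizer of the component acts cocompactly on $Z$, so it is quasiconvex with limit set $\partial Z$.

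\emph{Walls separate.} The intersection $Z\cap Y^\circ$ is a properly embedded hypersurface of $Y^\circ$. Intersection number with it defines a homomorphism $\pi_1(Y^\circ)\to\Z/2$. The wall meets each cusp cross-section either in the empty set or in two parallel tori, so this homomorphism vanishes on all loops in the cusps. These loops normally generate $\pi_1(Y^\circ)=N$, so the homomorphism is trivial. Hence $Y\setminus Z$ is a disjoint union of two open sets $Y^+$ and $Y^-$, and a path changes sides whenever it crosses $Z$ transversally in $Y^\circ$. Let $G_Z$ be the subgroup of index at most two in the stabilizer which preserves each side.

The distance to $Z$ is a convex function on $Y$. So a ray to a point of $\partial Y\setminus\partial Z$ eventually stays on one side, and this side is a locally constant, $G_Z$-invariant function on $\partial Y\setminus\partial Z$. If a geodesic line crosses $Z$ transversally in $Y^\circ$, then by convexity its two rays lie on opposite sides and their distance from $Z$ tends to infinity. In that case $G_Z$ has codimension one, and the endpoints of the line lie in components of $\partial Y\setminus\partial Z$ in different $G_Z$-orbits.

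\emph{Every geodesic line crosses a wall.} The interiors of the horoballs $\calB_e(\frac12)$ give rise to disjoint bounded open subsets of $Y$. A geodesic line cannot stay in one of them, so it contains a point outside all of them. This point is at distance at least $\log(1/2\delta)>1$ from the cones $C_e$. The next segment of length one is therefore hyperbolic, and by Lemma~\ref{lem:hyperplanes}(c) it crosses a wall transversally.

Any two distinct points of $\partial Y$ are joined by a geodesic line. So the theorems of Bergeron--Wise and Agol apply.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:covers}]
Let $\Gamma'\leq\Gamma$ be the preimage of a torsion-free finite-index subgroup $G'\leq G$. It is torsion-free because $N$ and $G'$ are. For each $e\in\calC$, the image of $\Gamma_e$ in $G$ is finite and so meets $G'$ trivially. Hence $\Gamma'_e=N\cap\Gamma_e=N_e$. This group is isomorphic to $\pi_1(B_i)$ if $e\in\Gamma e_i$, and it consists of translations if $e$ is not kept. By Bieberbach's theorem, a compact flat manifold is determined by its fundamental group.
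\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\begin{reptheorem}{thm:main}
\thmmain
\end{reptheorem}
\begin{proof}
Clearly (ii) implies (i). Given (i), let $g$ be the form on the lattice $L$ of Proposition~\ref{prop:common}. Splitting $L$ at each cusp by Lemma~\ref{lem:lattices}(b) gives (iii).

Assume (iii), and let $L$ be the lattice carrying $g$. The set $S$ is finite by Bieberbach's theorems. For $B\in S$, write $L=K\oplus U$, where the holonomy group $H$ of $B$ acts on $K$ by a holonomy representation and $U$ contains some $e\in\calC$. For $u\in2K$, the map
\[
x\longmapsto x+(x\cdot e)u-(x\cdot u)e-\tfrac12q(u)(x\cdot e)e
\]
preserves $L$ and acts on the horospheres at $e$ as a translation. Together with $H$, these maps generate a finite-index subgroup $H\ltimes2K$ of $O^+(L)_e$. The translation lattice $T$ of $B$ has the same character as $K$, so $\frac1{|H|}T$ embeds $H$-equivariantly in $2K$ with finite index. By Lemma~\ref{lem:expand}, $\pi_1(B)$ embeds in $H\ltimes2K$ with finite index. (This is the embedding of \cite{LR}; compare \cite[Lemma~3.4]{MS24}.) Theorem~\ref{thm:covers} with $\Lambda=O^+(L)$ now gives (ii). If all members of $S$ are orientable, we take $\Lambda=SO^+(L)$ instead.
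\end{proof}

\section{Automorphisms of definite lattices}\label{s:mass}
Call a positive definite lattice \emph{rigid} if none of its non-trivial automorphisms fixes a non-zero vector. A square-free lattice of rank $n$ and determinant $D=\prod p^{r_p}$ is \emph{reduced} if $r_p\leq n/2$ for all $p$.

\begin{prop}\label{prop:rigid}
Among the genera of reduced positive definite lattices of all ranks $n\geq3$, only finitely many contain no rigid lattice.
\end{prop}

Fix such a genus $\calG$, of rank $n$ and determinant $D$, and let $\rad(D)$ be the product of the primes dividing $D$. The \emph{mass} of a set of classes is the sum of $1/|O(K)|$ over its members, and \emph{proportions} in $\calG$ are taken with respect to mass. In this section $C$ denotes an absolute constant which may change from line to line.

\subsection{The mass formula}
Let $A$ be a positive definite integral lattice of rank $a$. Let $p^{\alpha_1},\dots,p^{\alpha_a}$ be the scales of $A_p$, each repeated according to the rank of its constituent, and put
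\[
X_p(A)=\frac12\sum_{i<j}|\alpha_i-\alpha_j|,\qquad\gamma_a=\pi^{-a(a+1)/4}\prod_{j=1}^a\Gamma(j/2).
\]
In the form given by Conway and Sloane \cite{CS}, the mass of the genus of $A$ is
\begin{equation}\label{eq:mass}
\mass(A)=c\,\gamma_a\prod_pp^{X_p(A)}\mu_p(A),
\end{equation}
where $c=2$ for $a\geq2$ and $c=1$ for $a=1$. For odd $p$, the factor $\mu_p(A)$ is twice the product, over the non-zero Jordan constituents, of
\[
\frac\theta2\prod_{1\leq i<k/2}(1-p^{-2i})^{-1}.
\]
Here $k$ is the rank of the constituent. We have $\theta=1$ for odd $k$ and $\theta=(1-\chi p^{-k/2})^{-1}$ for even $k$, where $\chi=\pm1$ is the quadratic character of the signed discriminant of the underlying unimodular form. The factor $\mu_2(A)$ is a product of boundedly many similar terms for each constituent, and of a power $2^t$ with $|t|\leq a$. We need only the following consequences.
\begin{enumerate}[(M1)]
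\item If $A_p$ has at most four constituents, then $C^{-1}\leq\mu_p(A)\leq C$ for odd $p$, and $C^{-a}\leq\mu_p(A)\leq C^a$ for $p=2$.
\item Let $R$ be a square-free even integer divisible by all primes dividing $\det A$. If $a\neq2$, then $\prod_{p\nmid R}\mu_p(A)$ lies between $C^{-1}$ and $C$. If $a=2$, this product is $L(1,\chi)$ for a non-principal character $\chi$ modulo $4R$, so it is at most $2+\log4R\leq CR^{1/10}$.
\end{enumerate}

For $K\in\calG$ we have $X_p(K)=\frac12r_p(n-r_p)\geq nr_p/4$. Stirling's formula gives $\gamma_n\geq(n/C)^{n^2/4}$. The factors $C^{-1}$ from (M1) at the odd primes dividing $D$ have product at least a constant times $D^{-1}$. Hence
\begin{equation}\label{eq:lower}
\mass(\calG)\geq(n/C)^{n^2/4}D^{n/4-1}.
\end{equation}
We also need
\begin{equation}\label{eq:gamma}
\frac{\gamma_a\gamma_b}{\gamma_n}\leq(C/n)^{ab/2}\qquad\text{for $a,b\geq1$ with $a+b=n$.}
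\end{equation}
To see this, assume $a\leq b$. The left side is $\pi^{ab/2}\prod_{j\leq a}\Gamma(\frac j2)/\Gamma(\frac{b+j}2)$. By log-convexity of the Gamma function, each quotient is at most $\Gamma(\frac12)/\Gamma(\frac{b+1}2)\leq(C/b)^{b/2}$, and $b\geq n/2$.

\subsection{Lattices which are not rigid}
If $K\in\calG$ is not rigid, then it has an automorphism $\sigma$ of prime order $\ell$ which fixes a non-zero vector. Let $A$ be the fixed sublattice and $A'$ its orthogonal complement in $K$, of ranks $a\geq1$ and $b=n-a$. Then $A'$ is a module over $\Z[\zeta_\ell]$, so $b=m(\ell-1)$ for some $m\geq1$. In particular $\ell\leq n$.

The map $1+\sigma+\dots+\sigma^{\ell-1}$ is $\ell$ times the projection to $A\otimes\Q$. It embeds $K/(A\oplus A')$ in $A/\ell A$. The map $1-\sigma$ embeds the same group in $A'/(1-\sigma)A'$, which has order $\ell^m$. Therefore
\begin{equation}\label{eq:glue}
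K/(A\oplus A')\cong(\Z/\ell)^s,\qquad s\leq\min(a,m),\qquad\ell^s\leq2^b.
\end{equation}
We say that $K$ has \emph{type} $(a,\ell,s)$. A lattice may have several types. We give two estimates, of which the second is needed only when $a+m$ is small compared with $n$.

\begin{lemma}\label{lem:splitting}
The proportion of $\calG$ having type $(a,\ell,s)$ is at most
\[
\ell^{2sn}(C/n)^{ab/2}\rad(D)^{-1/4}.
\]
\end{lemma}
\begin{proof}
Given $A$ and $A'$, there are at most $\ell^{sn}$ overlattices of $A\oplus A'$ with quotient $(\Z/\ell)^s$, and $O(A)\times O(A')$ permutes them. The stabilizer of an overlattice $K$ is a subgroup of $O(K)$. So the mass of the lattices of the given type is at most $\ell^{sn}\sum\mass(A)\mass(A')$, summed over the pairs of genera that occur. Put $R=\rad(2\ell D)$. These genera are determined by their completions at the primes dividing $R$. By \eqref{eq:mass} and (M2), the proportion is at most
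\begin{equation}\label{eq:product}
C\ell^{sn}\,\frac{\gamma_a\gamma_b}{\gamma_n}\,R^{1/5}\prod_{p\mid R}\tau_p,\qquad
\tau_p=\sum p^{X_p(A)+X_p(A')-X_p(K)}\frac{\mu_p(A)\mu_p(A')}{\mu_p(K)},
\end{equation}
where the last sum is over the possible pairs of isometry classes $(A_p,A'_p)$.

\emph{The prime $\ell$.} Put $F=A\oplus A'$. From $\ell K\subseteq F$ and $\ell K_\ell^\#\subseteq K_\ell$ we get $\ell^3F_\ell^\#\subseteq F_\ell$. So $A_\ell$ and $A'_\ell$ have scales at most $\ell^3$, and there are at most $Cn^4$ possibilities for each. List the exponents $\alpha_i$ of $K_\ell$ and $\beta_i$ of $F_\ell$ in increasing order. Since $K^\#/K$ is a subquotient of $F^\#/F$, we have $\beta_i\geq\alpha_i$. Comparing determinants gives $\sum(\beta_i-\alpha_i)=2s$. Hence
\[
X_\ell(A)+X_\ell(A')\leq X_\ell(F)\leq X_\ell(K)+sn,
\]
and (M1) gives $\tau_\ell\leq C^n\ell^{sn}$. If $\ell\neq2$, then $K_2=A_2\oplus A'_2$, and the same reasoning gives $\tau_2\leq C^n$.

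\emph{The other primes.} Let $p\mid D$ with $p\nmid2\ell$, so that $K_p=A_p\oplus A'_p$. Let $a_0,a_1$ and $b_0,b_1$ be the ranks of the constituents of scales $1,p$ in $A_p$ and $A'_p$. All four ranks are determined by $a_1$, and each value of $a_1$ allows at most $16$ pairs of isometry classes. The exponent of $p$ in $\tau_p$ is $-w/2$, where $w=a_0b_1+a_1b_0$. We have $w\geq1$, since otherwise $K_p$ would have only one scale, whereas $0<r_p<n$. Also $w$ is a quadratic polynomial in $a_1$ with leading coefficient $2$, so it takes each value at most twice. Thus
\[
\tau_p\leq C\sum_{w\geq1}p^{-w/2}\leq Cp^{-1/2}.
\]

Since $Cp^{1/5-1/2}\leq p^{-1/4}$ for all but boundedly many $p$, and $\ell\leq n$, it follows that
\[
R^{1/5}\prod_{p\mid R}\tau_p\leq C^n\ell^{sn}\rad(D)^{-1/4}.
\]
Substitute this and \eqref{eq:gamma} into \eqref{eq:product}. The factor $C^n$ is absorbed because $n\leq2ab$.
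\end{proof}

\begin{lemma}\label{lem:count}
Fix $a$ and $\ell$, and put $k=a+m$. At most $\big((12n)^nD\big)^{4k}$ classes in $\calG$ have an automorphism of order $\ell$ whose fixed lattice has rank $a$.
\end{lemma}
\begin{proof}
Let $u_1,\dots,u_a$ realize the successive minima of $A$. For $i=1,\dots,m$, let $v_i$ be a shortest vector of $A'$ outside the $\Q(\zeta_\ell)$-span of $v_1,\dots,v_{i-1}$. The $t$-th successive minimum of $A'$ is at least the length of $v_i$ whenever $t>(i-1)(\ell-1)$. By \eqref{eq:glue}, $\det A\det A'\leq4^nD$. So Minkowski's second theorem gives
\begin{equation}\label{eq:minkowski}
\prod_iq(u_i)\prod_iq(v_i)^{\ell-1}\leq(4n)^nD=:\Omega.
\end{equation}
The vectors $u_i$ and $\sigma^jv_i$, for $0\leq j\leq\ell-2$, form a basis of a $\sigma$-invariant sublattice $F$. By Hadamard's inequality, $\det F\leq\Omega$.

The pair $(F,\sigma)$ is determined by the integers $u_i\cdot u_{i'}$ and $v_i\cdot\sigma^jv_{i'}$ with $i'\leq i$ and $0\leq j\leq\ell-2$. There are at most $\Omega^k$ choices for the norms $q(u_i)$ and $q(v_i)$. Given these, each of the integers takes at most $3q(u_i)$ or $3q(v_i)$ values, respectively. By \eqref{eq:minkowski}, this leaves at most $(3^n\Omega)^k$ choices.

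Finally, $K/A$ is a torsion-free module of rank $m$ over the Dedekind domain $\Z[\zeta_\ell]$, so it has $m+1$ generators. Hence $K/F$ is generated over $\Z[\sigma]$ by $k+1$ elements of the group $F^\#/F$, whose order is at most $\Omega$. The total number of possibilities is at most $\Omega^k(3^n\Omega)^k\Omega^{k+1}\leq(3^n\Omega)^{4k}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rigid}]
We show first that the proportion of non-rigid lattices tends to zero as $n\to\infty$, uniformly in $\calG$. There are at most $n^3$ types.

By Lemma~\ref{lem:count}, the types with $a+m\leq n/20$ account for at most $n^2(12n)^{n^2/5}D^{n/5}$ classes. For $n\geq20$ we have $n/5\leq n/4-1$. So by \eqref{eq:lower} their proportion is at most $n^2C^{n^2}n^{-n^2/20}$.

For any other type, $a>n/40$ or $m>n/40$. In the first case \eqref{eq:glue} gives $\ell^{2sn}\leq2^{2bn}\leq2^{80ab}$. In the second case $\ell\leq40$ and $sn\leq n\min(a,b)\leq2ab$, so $\ell^{2sn}\leq40^{4ab}$. In both cases Lemma~\ref{lem:splitting} bounds the proportion of that type by $(C/n)^{ab/2}$. As $ab\geq n-1$, these types together contribute at most $n^3(C/n)^{(n-1)/2}$ once $n>C$.

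Thus the genera without a rigid lattice have bounded rank. For fixed $n$, Lemma~\ref{lem:splitting} bounds the proportion of non-rigid lattices by a constant times $\rad(D)^{-1/4}$, and $D\leq\rad(D)^n$. So these genera also have bounded determinant, and there are finitely many of them.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:torus}}
\begin{reptheorem}{thm:torus}
\thmtorus
\end{reptheorem}
\begin{proof}
Suppose that $M=\Hyp/\Gamma$ lies in the class defined by $q$ and has no torus cusp. Let $L$ be given by Proposition~\ref{prop:common}, and write $L=K\oplus U$ as in Lemma~\ref{lem:lattices}(b). Let $K'$ be any lattice in the genus of $K$. By Lemma~\ref{lem:lattices}(c), we have $L\cong K'\oplus U$. So the holonomy group of some cusp of $M$ acts faithfully on $K'$, and this group is non-trivial. Every element of it fixes a non-zero vector, since a Euclidean isometry whose linear part does not have the eigenvalue $1$ has a fixed point. Hence $K'$ is not rigid.

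For a prime $p$, replace $K$ by $K^\#\cap p^{-1}K$ with its form multiplied by $p$. This operation is an involution on classes of square-free lattices. It preserves automorphism groups, carries genera to genera, and replaces $r_p$ by $n-r_p$. Applying it at the primes with $r_p>n/2$, we obtain a reduced genus with no rigid lattice. By Proposition~\ref{prop:rigid}, there are therefore finitely many possibilities for $K\otimes\Q$ up to positive scaling. Since $q$ is equivalent to $(K\otimes\Q)\oplus\langle1,-1\rangle$, there are finitely many possible commensurability classes.
\end{proof}

Corollary~\ref{cor:classification} follows immediately from Theorems~\ref{thm:main} and~\ref{thm:torus}.

\section{Applications}\label{s:applications}

\subsection{An incompatible pair}
For a prime $r$, let $A_{r-1}$ be the lattice of vectors in $\Z^r$ with coordinate sum zero. Cyclic permutation of the coordinates is an automorphism of order $r$, and $A_{r-1}\oplus\langle r\rangle$ is rationally equivalent to $\Z^r$. Let $B_1$ be the mapping torus of this automorphism on $(A_{10}\otimes\R)/A_{10}$. Let $B_2$ be the mapping torus of the product automorphism on the torus of $A_4\oplus A_6$. These are orientable flat $11$-manifolds, with cyclic holonomy of orders $11$ and $35$.

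\begin{reptheorem}{thm:example}
\thmexample
\end{reptheorem}
\begin{proof}
Write $cA$ for the form of $A$ multiplied by $c$. The forms
\[
f_1=\langle11\rangle\oplus34A_{10},\qquad f_2=\langle35\rangle\oplus238A_4\oplus A_6
\]
are preserved by holonomy representations of $B_1$ and $B_2$, and both have discriminant $1$. Multiplying a summand of rank $2k$ and discriminant $d$ by $c$ multiplies the Hasse--Witt invariant $\epsilon_p$ by the Hilbert symbol $(c,(-1)^kd)_p$; see \cite[Lemma~5.3]{MS24}. The unscaled forms have invariants $1$ and $(5,7)_p$, so
\[
\epsilon_p(f_1)=(34,-11)_p,\qquad\epsilon_p(f_2)=(5,7)_p(238,5)_p=(34,5)_p.
\]
Both symbols equal $-1$ exactly for $p=2$ and $p=17$. Thus $f_1$ and $f_2$ are rationally equivalent, and each $B_i$ occurs in the class defined by $q=f_1\oplus\langle1,-1\rangle$.

Suppose that one manifold in this class has both cusp types. By Proposition~\ref{prop:common} and Lemma~\ref{lem:lattices}(b), there is a square-free lattice $L=K_1\oplus U_1=K_2\oplus U_2$ for $q$, where $K_i$ carries a holonomy representation of $B_i$. Since $L$ has rank $13$, exactly one of its two Jordan constituents at $17$ has even rank, possibly zero. Call it $J$. If $J$ had square signed discriminant, then $q$ would have Witt index six over $\Q_{17}$. As $q$ has discriminant $-1$, this would force $\epsilon_{17}(q)=1$, which is false. So the signed discriminant of $J$ is a non-square.

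The prime $17$ is a primitive root modulo each of $5$, $7$ and $11$. Hence the holonomy actions split the completions at $17$ as
\[
(K_1)_{17}=I_1\oplus F_{10},\qquad(K_2)_{17}=I_2\oplus F_4\oplus F_6,
\]
where $I_i$ has rank one and $F_j$ is an invariant summand of rank $j$ that is irreducible modulo $17$. Irreducibility implies that $F_j^\#$ is a scalar multiple of $F_j$, so $F_j$ has a single scale. By \cite[Proposition~7.10]{MS24}, a rational form preserved by the irreducible $(r-1)$-dimensional representation of $\Z/r$ has discriminant $r$. So $F_{10}$, $F_4$ and $F_6$ have signed discriminants $-11$, $5$ and $-7$, all non-squares modulo $17$. Each $(U_i)_{17}$ has a single scale and square signed discriminant.

In either decomposition, the constituent of even rank is a sum of some of the summands of even rank. In the first it must contain $F_{10}$, so $J$ has rank at least $10$. In the second it must contain exactly one of $F_4$ and $F_6$, so $J$ has rank at most $8$. This is a contradiction.
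\end{proof}

\subsection{Non-arithmetic manifolds}
We use the gluing construction of Gromov and Piatetski-Shapiro \cite{GPS}. The pieces are supplied by the following lemma, which is a variant of the embedding argument in \cite{KRS}.

\begin{lemma}\label{lem:piece}
Let $\Lambda\leq O^+(L)$ be torsion-free of finite index, let $B\in\calS(\Hyp/\Lambda)$, and let $W_1,W_2$ be rational hyperplanes. There are finite-index subgroups $\Lambda_j^0$ of their stabilizers, preserving the sides of $W_j$, with the following property. For any finite-index subgroups $\Lambda_j\leq\Lambda_j^0$, some finite cover of $\Hyp/\Lambda$ contains $W_1/\Lambda_1$ and $W_2/\Lambda_2$ as disjoint embedded two-sided hypersurfaces, and some component of their complement is adjacent to both and contains a cusp of type $B$.
\end{lemma}
\begin{proof}
Let $e$ be a cusp point of type $B$. Move $W_1$ and $W_2$ by high powers of loxodromic elements of $\Lambda$. We may then assume that $W_1$, $W_2$ and $e$ lie, with their ideal boundaries, in the interiors of half-spaces $D_1,D_2,D_3$ with disjoint closures. The complement of $D_j$ has bounded projection to $W_j$. By residual finiteness, we can choose $\Lambda_j^0$ whose Dirichlet polyhedron about a point of $W_j$ satisfies the hypothesis of Lemma~\ref{lem:combine}. The same then holds for $\Lambda_j$. By Lemma~\ref{lem:expand}, it also holds for some $\Pi\leq\Lambda_e$ isomorphic to $\pi_1(B)$.

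Let $\Delta=\Lambda_1*\Lambda_2*\Pi$. In $\Hyp/\Delta$, the two hypersurfaces and the cusp with group $\Pi$ are disjointly embedded and adjacent to a common complementary region. Join the cusp to each hypersurface by an arc in that region. Choose $\delta$ so small that the arcs meet no horoball $\calB_{e'}(\delta)$ other than the one at $e$, and that, by \eqref{eq:miss}, the translates of the $W_j$ meet these horoballs only vertically. The truncated hypersurfaces, the truncated arcs and the cusp cross-section form a compact set. Since $\Delta$ is separable, this set embeds in a finite cover of $\Hyp/\Lambda$ \cite{Scott}.

Inside the cusps of this cover the hypersurfaces are vertical. So any intersection there, or any entry into the chosen cusp, would already occur on a boundary horosphere. The embedding of the compact set rules this out.
\end{proof}

\begin{reptheorem}{thm:glued}
\thmglued
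\end{reptheorem}
\begin{proof}
Suppose that $q_1,\dots,q_r$ are forms of signature $(n+1,1)$ such that $q_j$ and $q_{j+1}$ have rationally equivalent subforms of signature $(n,1)$. Suppose also that the flat manifold $B_j$ occurs in the class defined by $q_j$. By the proof of Theorem~\ref{thm:main}, it occurs in a manifold whose group preserves a lattice for $q_j$. The common subform gives a rational hyperplane for each of $q_j$ and $q_{j+1}$, and their stabilizers act on it as commensurable groups. Apply Lemma~\ref{lem:piece} for every $j$, using a common finite-index subgroup for each such pair of hyperplanes, and cut along the resulting hypersurfaces.

We obtain connected manifolds $M_1,\dots,M_r$ with totally geodesic boundary. Each $M_j$ has a cusp of type $B_j$ disjoint from its boundary, and $M_j$ and $M_{j+1}$ have a pair of isometric boundary components. Glue along these pairs, and double along any remaining boundary. The result is complete, because cusp cross-sections of the pieces can be matched by the volumes of their boundary components. So it is a connected finite-volume hyperbolic manifold $M$ with $\calS(M)\supseteq\{B_1,\dots,B_r\}$.

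For (i), take every $q_j$ equal to $q$. Each gluing map is induced by a rational isometry of rational hyperplanes. By Witt's theorem this extends to an element of $O^+(q;\Q)$, which we may compose with a rational reflection to match the sides. Hence the fundamental group of $M$ lies in $O^+(q;\Q)$, and $M$ is quasi-arithmetic associated to $q$.

For (ii), each of the finitely many flat $n$-manifolds occurs in the class of some diagonal form $\langle a_1,\dots,a_{n+1},-1\rangle$. We can pass from any such form to any other by changing one coefficient at a time, and we assign the torus to the intermediate forms. This gives a sequence $q_1,\dots,q_r$ as above in which every flat $n$-manifold appears.
\end{proof}

\end{document}
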